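\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bF}{\overline{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Normal bundles of Brill--Noether curves]{The stability conjecture for normal bundles of Brill--Noether curves in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $r>100$ and in every characteristic, we determine when the normal bundle of a general Brill--Noether curve of genus $g\geq 2$ and degree $d$ in $\PP^r$ is stable. It is stable unless the characteristic is $2$, the genus is $2$, and $d$ is $2r-3$ or $2r-2$. It follows that the conjecture of Coskun, Larson and Vogt, that stability fails for only finitely many $(d,g,r)$, is true in every characteristic other than $2$ and false in characteristic $2$.
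\end{abstract}

\maketitle

\section{Introduction and statement of results}

The ground field is algebraically closed and may have any characteristic. The slope of a vector bundle $V$ on a smooth curve is $\mu(V)=\deg V/\rk V$. The bundle is \emph{stable} if all proper nonzero subbundles have smaller slope, \emph{semistable} if none has larger slope, and \emph{unstable} if it is not semistable.

When $r\geq3$ and $\rho=g-(r+1)(g-d+r)\geq0$, exactly one component of the Hilbert scheme of nondegenerate curves of degree $d$ and genus $g$ in $\PP^r$ dominates the moduli space of curves. Its members are the \emph{Brill--Noether curves}, or \emph{BN-curves}. Coskun, Larson and Vogt \cite[Conjecture 1.1]{clv22} conjectured that a general BN-curve of genus $g\geq 2$ has stable normal bundle, apart from finitely many triples $(d,g,r)$. Coskun and Smith \cite{cs} proved that there are finitely many exceptions for each fixed $r$. Here we find all the exceptions when $r$ is large.

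\subsection{Results}

\begin{theorem}\label{main}
Let $C\subset\PP^r$ be a general BN-curve of degree $d$ and genus $g\geq2$, where $r>100$. Then $N_{C|\PP^r}$ is stable, except when the characteristic is $2$, $g=2$, and one of the following holds:
\begin{enumerate}
\item $d=2r-3$, in which case $N_{C|\PP^r}$ is semistable but not stable;
\item $d=2r-2$, in which case $N_{C|\PP^r}$ is unstable.
\end{enumerate}
\end{theorem}

Combining this with \cite[Theorem 1.2]{cs} and \cite{clv22} for $r\leq100$ decides the conjecture.

\begin{corollary}
The conjecture of Coskun, Larson and Vogt holds if and only if the characteristic is not $2$. In characteristic $2$ it holds once the triples $(2r-3,2,r)$ and $(2r-2,2,r)$ are removed.
\end{corollary}

\begin{remark}
The stability theorem of \cite{cs} needs $g$ to be at least about $7r^3/2$, or $d$ to be at least about $2r+\min(2g,g+r^2/4)$. Theorem \ref{main} needs no such hypothesis. It does fall short of a complete classification: finitely many triples with $5\leq r\leq100$ remain undecided. The bound $100$ is chosen to keep the numerical arguments short.
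\end{remark}

\subsection{Unstable normal bundles}
The exceptions come from the Frobenius pullback of the hyperelliptic pencil.

\begin{proposition}\label{counter}
In characteristic $2$, let $C\subset\PP^r$ be a smooth nondegenerate curve of genus $2$ and degree $d\leq2r-2$. Then there is a nonzero map $N_{C|\PP^r}(-1)\to K_C^{2}$. Hence $N_{C|\PP^r}$ is not stable if $d=2r-3$, and it is unstable if $d=2r-2$.
\end{proposition}

\begin{proof}
The space $W$ of linear forms has codimension $d-r-2$ in $H^0(\OO_C(1))$. Let $\omega_1,\omega_2$ be a basis of $H^0(K_C)$. Since
\[h^0(\OO_C(1)\otimes K_C^{-2})\geq d-5>2(d-r-2),\]
some nonzero section $s$ satisfies $s\omega_1^2,s\omega_2^2\in W$. Squaring is additive, so $s\omega^2\in W$ for every $\omega\in H^0(K_C)$. If $\omega$ vanishes at $x$, then $s\omega^2$ vanishes on the tangent line at $x$. This defines a nonzero map $K_C^{-2}\to N^\vee_{C|\PP^r}(1)$. Finally, $\deg K_C^2=4$ and $\mu(N_{C|\PP^r}(-1))=(2d+2)/(r-1)$.
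\end{proof}

\subsection{History of the problem}
The stable triples were classified in $\PP^3$ by Coskun, Larson and Vogt \cite{clv22}, and in $\PP^4$ by Coskun, Jovinelly and Larson \cite{cjl}. Neither list depends on the characteristic. It was observed in \cite{clv22} that $N_{C|\PP^r}(-1)$ is a Frobenius pullback in characteristic $2$, and this was known to obstruct semistability for rational curves.

For arbitrary $r$, semistability is known in genus $1$ \cite{el,cs}, for general canonical curves of genus at least $7$ \cite{clv23}, and, with three exceptions, when $g\geq1$ and the slope is an integer \cite{lv}. Curves of large degree are treated in \cite{br,ran,cs}. In characteristic $0$, Liu \cite{liu} classified semistability in genus $2$, proved it for $d=g+r$ and $r\geq3g+1$, and reduced it to finitely many cases in each genus. Also in characteristic $0$, Du and Sun \cite{ds} proved stability for all complete embeddings with $r$ at least about $16g^2$.

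\subsection{The strategy}
We degenerate $C$ to elliptic and rational curves joined by secant lines, and bound subbundles by the adjusted degree of \cite{clv22}. As in \cite{cjl}, a secant line leads to several modifications of the normal bundle of the rest of the curve. We take convex combinations of them, which amounts to using parabolic weights. By convexity and monodromy only the mean of the weights matters. This leaves enough freedom to break the bundle into blocks of exactly equal slope.

When the slopes cannot be made equal, we choose neighboring Farey fractions and study the determinant of the destabilizing subbundle. This idea comes from \cite{clv23} and is also used in \cite{cs,liu}. The plain systems of \S\ref{sec-systems} are the pointing kernels of \cite{liu}. The cutting in Lemma \ref{split} is a form of the differential Horace method \cite{ah}.

\subsection*{Organization of the paper}
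Section \ref{sec-prelim} sets up weights and determinants. Section \ref{sec-blocks} proves that certain bundles on an elliptic curve are semistable. Section \ref{sec-special} treats special curves and curves of large genus. Section \ref{sec-nonspecial} treats the remaining curves and proves Theorem \ref{main}.

\section{Preliminaries}\label{sec-prelim}

We may assume that the ground field is uncountable. We fix two very general, nonisogenous elliptic curves $E$ and $Y$, and we put $n=r-1$.

\subsection{Normal bundles and modifications}
Write $V_X=N_{X|\PP^r}(-1)$. This bundle has rank $n$ and degree $2d+2g-2$. For smooth $X$, a local section of its dual is a linear form $\phi(x)$ vanishing on the tangent line $T_xX$. Projection from a general point $q\in X$ onto a curve $X'$ gives the pointing sequence \cite[\S6]{aly}
\begin{equation}\label{pointing}
0\to\OO_X(2q)\to V_X\to V_{X'}\to0.
\end{equation}

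\begin{definition}
Let $p\in X$, and let $q$ be a point of a curve $Z\subset\PP^r$, possibly $X$ itself. We define three positive modifications of $V_X$, with \emph{base} $p$ and \emph{head} $q$, by conditions on the dual.
\begin{itemize}
\item A \emph{simple} requires $\phi(p)(q)=0$.
\item A \emph{double} requires $\phi(x)(q)$ to vanish to order $2$ at $x=p$.
\item A \emph{fat} requires, in addition to the double, that $\phi(p)$ vanish on $T_qZ$.
\end{itemize}
They raise the degree by $1$, $2$ and $3$. Two simples with the same head specialize to a double.
\end{definition}

We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item \cite[Theorem 3.1]{cs} A general nondegenerate elliptic curve in projective space has semistable normal bundle.
\item \cite[Corollary 3.2]{hh} The normal bundle of a nodal curve restricts on a smooth component to the normal bundle of that component, positively modified at each node toward the other branch.
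\item \cite[Lemma 2.5]{cs} A general union of a BN-curve and a rational normal curve of degree $k$, meeting in at most $k+1$ points, is a BN-curve.
\item \cite[Lemmas 5.7 and 5.8]{lv} The union of a general BN-curve of genus at least $2$ with $m\leq\rho$ general $(r+1)$-secant rational normal curves of degree $r-1$ is a BN-curve. Its normal bundle is semistable on each of these rational curves.
\item \cite[Lemma 3.4]{cs} The bundle $V$ for $(d+1,g,r)$ specializes to the bundle $V$ for $(d,g,r)$ modified by a double, whose head may be any point off the tangent line at its base.
\end{enumerate}
\end{theorem}

Since $n$ general doubles with a common base form a twist, (5) shows that
\begin{equation}\label{period}
\text{stability for $(d,g,r)$ implies stability for $(d+n,g,r)$.}
\end{equation}

\subsection{Weighted bundles}
A \emph{weighted bundle} is a formal convex combination $V=\sum\lambda_iV_i$ of bundles with the same generic fiber. We identify subbundles with subspaces $F$ of that fiber and put $\deg F=\sum\lambda_i\deg_{V_i}F$. This defines (semi)stability. A convex combination of semistable weighted bundles is semistable.

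We say that $V$ \emph{degenerates} to \emph{blocks} $B_1,\dots,B_m$ if they are reached by repeatedly specializing in flat families and passing to the graded pieces of a filtration. A subbundle $F$ then induces subbundles $F_j\subset B_j$. In each $V_i$, the degree of $F$ is at most the sum of the degrees of the $F_j$. So if the blocks are semistable of a common slope, then $V$ is semistable. If moreover $\mu(F)=\mu(V)$, then every nonzero $F_j$ has that slope, and the degree of $F$ does not jump in any $V_i$ with $\lambda_i>0$.

\subsection{Secant lines}
Let $X$ be a smooth curve with $b$ general secant lines, or a nodal union of two curves with $b$ general lines joining them. The line through $p$ and $q$ has two \emph{ends}, $(p,q)$ and $(q,p)$, each consisting of a base and a head. Given weights $\alpha_h\in[0,1]$ on the ends, let $V_\alpha$ be the weighted bundle obtained from $V_X$ by making each end $h$, independently, a fat with probability $\alpha_h$ and a simple otherwise. We identify a number with the constant weighting. Then
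\[\deg_\alpha F=\deg_0F+\sum_h\alpha_hc_h,\qquad c_h=c_h(F)\in\{0,1,2\}.\]
Everything below is unchanged if the bundle carries further modifications at other points.

\begin{lemma}\label{line}
Let $C$ be a smoothing of the union of $X$ and the lines. Let $F$ be the limit on $X$ of a subbundle $F_C\subset V_C$. Then $\deg F_C\leq\deg_0F+\sum_\ell c_\ell$, with $c_\ell\leq\min(c_h,c_{h'})$ for the ends $h,h'$ of the line $\ell$. In particular $\deg F_C\leq\deg_{1/2}F$, and equality holds for $F_C=V_C$.
\end{lemma}

\begin{proof}
By the proof of \cite[Proposition 2.3]{clv22}, $\deg F_C$ is at most the sum of the degrees of its saturated limits on the components, minus the sum of the \emph{mismatches}. The mismatch at a node is the codimension, in either of the two limit fibers, of their intersection.

On $\ell=\overline{pq}$ we have $V|_\ell=P\oplus\OO^{n-2}$ with $P=\OO(1)^2$. Let $c_\ell$ be the dimension of the space of sections of $P(-1)$ whose values at $p$ and $q$ lie in $F_p$ and $F_q$. The limit $F_\ell$ on $\ell$ has $h^0(F_\ell(-1))\geq\deg F_\ell$. So $\deg F_\ell$ minus the two mismatches is at most $c_\ell$.

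It remains to see that modifying $V_0$ toward $P_p$ turns the simple $(p,q)$ into a fat, so that $c_{(p,q)}=\dim(F_p\cap P_p)$. Choose affine coordinates at $p$ with $q$ at infinity. Let $x$ be a linear function which vanishes on $\ell$ and is a parameter on $X$. The annihilator of $P_p$ is spanned by the local equations $z-x^2f(x)$ of $X\cup\ell$, where $z$ is a linear function vanishing on $T_pX$ and $T_qX$. Their differentials kill the direction of $q$ identically, and kill $T_qX$ at $p$. These are the conditions of a fat.
\end{proof}

Fix a component of $X$, and consider the ends based on it. Let $I$ be the set of mean values of those $\alpha$ for which $V_\alpha$ is semistable on this component. Monodromy permutes the ends transitively. So by convexity $I$ is an interval, and $V_\alpha$ is semistable for every constant $\alpha\in I$.

Call a proper nonzero subbundle $F$ \emph{critical} if it has the slope of $V_\alpha$ for every constant $\alpha$, and $c_h=c_{h'}$ whenever $h,h'$ are ends of the same line. Call $\alpha$ \emph{uneven} if $b=1$ or the lines do not all receive the same total weight. Call a block \emph{flexible} if its weights lie strictly between two semistable weightings of different totals.

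\begin{lemma}\label{criterion}
\begin{enumerate}
\item If $\frac12\in I$ for each component, then $V_C$ is semistable. If moreover $\frac12$ is interior to $I$ and $V_C$ is not stable, then a subbundle of $V_C$ of the same slope has a critical limit.
\item A critical $F$ has the slope of $V_\alpha$ whenever $V_\alpha$ is semistable. The mean of the $c_h$ is $2\rk F/n$.
\item If $V_\alpha$ is semistable for some uneven $\alpha$, then a critical $F$ has rank $n/2$ and all $c_h=1$.
\item Suppose that $V_\alpha$ degenerates to semistable blocks of one slope, and that $F$ has this slope and all $c_h=1$. Then $F$ has half the rank in every flexible block. In particular no flexible block has odd rank.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\deg_\alpha F-\mu(V_\alpha)\rk F$ is affine in $\alpha$, with linear part $\sum\alpha_h(c_h-2\rk F/n)$. It is nonpositive where $V_\alpha$ is semistable. With Lemma \ref{line}, this gives (1). Averaging over the monodromy orbit of $\alpha$ gives (2). Exchanging two lines of different weights shows that all $c_h$ are equal, which gives (3). For (4), apply the same formula to the block.
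\end{proof}

\subsection{Determinants}
The \emph{type} of a bundle is its rank and degree. The \emph{standard splitting} of a type $(k,e)$ with $k\geq2$ is the following expression as $(k_1,e_1)+(k_2,e_2)$ with $0<k_1\leq k_2$. If $\gcd(k,e)>1$, then $(k_1,e_1)$ is the primitive type of the same slope. Otherwise the summands are the Farey parents, so $|k_1e_2-k_2e_1|=1$. A splitting is \emph{thin} if the triangle with vertices $0$, $(k_1,e_1)$ and $(k,e)$ has no interior lattice point. Standard splittings are thin.

Our bundles on $E$ will depend on points $p_i\in E$, possibly on a general linear series with line bundle $L$, and on parameters in rational varieties or in powers of $Y$. The families are compatible with translations of $E$.

\begin{lemma}\label{det}
Suppose that the general member of such a family is unstable, with maximal destabilizing subbundle $F$.
\begin{enumerate}
\item Up to a constant of degree $0$, we have $\det F=\beta L+\sum\beta_ip_i$ with integer coefficients. Interchangeable points have equal coefficients.
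\item Suppose that the bundle degenerates to semistable blocks of two slopes, forming a thin splitting. Then $F$ induces in each block either zero or a subbundle of the slope of that block, and $\det F$ specializes to the product of their determinants.
\end{enumerate}
\end{lemma}

\begin{proof}
The determinant is a rational map to $\Pic E$, and hence a morphism. It factors through the Albanese variety and commutes with translations, which gives (1). In (2), the type of $F$ lies above the diagonal and on or below the polygon of the blocks. By thinness it lies on that polygon.
\end{proof}

Part (1) also holds for a suitable power of the product of any finite, monodromy invariant set of determinants. This has the following consequence.

\begin{lemma}\label{trace}
Let $V$ be a modification of $V_E$, where $E$ is embedded by a general series. Let $\mathcal F$ be a monodromy invariant set of subbundles with finitely many determinants. Suppose that $V$ has two degenerations in which the degrees of the $F\in\mathcal F$ do not jump, and that:
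\begin{enumerate}
\item in the first, one block is $V_{E'}$ for a general series on $E$, the other blocks do not depend on this series, and every $F$ induces a nonzero subbundle of $V_{E'}$ of the same slope;
\item in the second, the limits of the $\det F$ do not depend on the series.
\end{enumerate}
Assume that in (1) the subbundles induced in the other blocks have finitely many possible determinants. Then $\mathcal F$ is empty. The same holds for quotients.
\end{lemma}

\begin{proof}
Let $\beta$ be the coefficient of $L$ in a power of the product of the determinants. The second degeneration gives $\beta=0$. In the first, compatibility with translations shows that $\beta\deg E'$ is a positive multiple of the sum of the degrees induced in $V_{E'}$.
\end{proof}

\section{Modifications on curves of genus 1}\label{sec-blocks}

\subsection{Pure bundles}
A \emph{pure bundle} of rank $k$ is obtained from the trivial bundle with fiber $H^0(\OO_{\PP^1}(k-1))^\vee$ by simples, doubles and fats with general bases and general heads in $\PP^1$. We allow $u\leq k$ of the simples to share one base, and call these the \emph{column}. Fats are allowed only when $k\geq2$. The base curve is $E$ unless we say otherwise.

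\begin{lemma}\label{split}
A pure bundle of rank $k_1+k_2$ degenerates to pure bundles of ranks $k_1$ and $k_2$, with the modifications distributed at will. A fat may also be \emph{cut} into a double for either block and a simple for the other. Two fats may be cut in the same way, giving two doubles to one block and one double to the other.
\end{lemma}

\begin{proof}
Write the polynomials as $\sum_it^{w_i}s_iy^i$ with $w_i=\max(0,6(i-k_1)+3)$. Place a head at $y=t^{-\nu}\beta$ and let $t\to0$. For $\nu=0$ its conditions tend to conditions on the first block, and for $\nu=6$ to conditions on the second. For $\nu=2$ the two leading terms are $s_{k_1-1}$ and $s_{k_1}$, in this order, and for $\nu=4$ the order is reversed. A fat then tends to a double on the first of these and a simple on the second. This holds in every characteristic because the exponents differ by $1$. Two simples obtained in this way have the same head.
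\end{proof}

\begin{lemma}\label{small}
The following pure bundles without a column are semistable.
\begin{enumerate}
\item Rank $2$, with $v$ simples or fats and $t$ doubles, if $v\geq2$ or $t\geq2$.
\item Rank $3$, with $v\geq2$ fats.
\item Rank $3$, with $f\leq2$ fats and $v-f$ simples, if $v\geq3$ and $3$ divides $v+2f$.
\end{enumerate}
The same holds over $\PP^1$ if $v\geq2$ is even.
\end{lemma}

\begin{proof}
(1) In rank $2$ a fat is a simple together with a twist. Two simples, or two doubles, specialize to a twist. So we may assume that the bundle comes from $A\oplus A'$, with $A\not\cong A'$ of equal degree, by at most one double followed by at most one simple. The double leaves $A$ and $A'$ saturated, so it gives a semistable bundle. That bundle is not of the form $\xi\oplus\xi$, because a nonzero map $A\to\xi$ has only one zero. So with or without the double there are at most two line subbundles of maximal degree, and a general simple misses them. Over $\PP^1$ only $v=2$, $t=1$ remains, and this bundle is $\OO(2)^2$.

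(2) Let $W$ be the rank $2$ bundle with simples at the same places. Multiplying polynomials and comparing degrees identifies the dual of our bundle with $\operatorname{Sym}^2W^\vee$. So our bundle is a subbundle of $W\otimes W$ of the same slope. In genus at most $1$, tensor products of semistable bundles are semistable.

(3) Three simples, two fats, or a fat and three simples each specialize to a twist.
\end{proof}

\begin{proposition}\label{pure}
A pure bundle of rank $k\geq2$ and degree $e$, with at most two doubles and $3k+u\leq e\leq9k/2$, is semistable.
\end{proposition}

\begin{proof}
A column with $u=1$ is an ordinary simple, and one with $u=k$ is a twist. So the case $k=2$ follows from Lemma \ref{small}.

Let $k=3$. Suppose first that the modifications outside the column are exactly three fats. They give a semistable bundle $U\subset W\otimes W$ with $W$ stable. Then $\dim\Hom(\xi,U)\leq1$ for line bundles $\xi$ of degree $3$, so $U$ has finitely many such subbundles. A column with $u=2$ is, up to a twist, a general negative modification. It therefore gives a stable bundle.

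Otherwise, split off a line bundle whose degree is the integer nearest to $e/3$, using one member of the column if $u=2$. We must collect degree $3$ or $4$ from the other modifications, whose total degree is between $9$ and $13$. This can be done in two ways with different bases. If there are at least two fats we vary which are cut, and otherwise we vary which simples are used. The block of rank $2$ has degree at least $6$, so it is semistable. If the two slopes differ, Lemma \ref{det} shows that a destabilizing subbundle would have two different determinants.

Let $k\geq4$, and use induction. If $|e-mk|\leq1$ for an integer $m$, split off the type $(2,2m)$. Otherwise use the standard splitting. Both ranks are at least $2$, and both slopes lie on the same side of $4$. So we can divide the column with $u_i\leq\min(k_i,e_i-3k_i)$, and we can give $0$ or $2$ of its members to a block $(2,2m)$. Give each block at most one of the doubles. Then list the fats and remaining simples in any order, and cut the list at the required place. The blocks satisfy the hypotheses, so we are done if their slopes agree.

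Suppose that the slopes differ and that $F$ is maximal destabilizing. Outside the column there are two fats or two simples. In the standard splitting we put one of them in each block. As $F$ tends to one of the two blocks, this contradicts the symmetry of $\det F$. In the other case, $\det F$ or $\det(V/F)$ tends to the determinant of a nonzero subquotient of the block $(2,2m)$. By Lemma \ref{det}(1), it depends on the base of some modification outside the column. But that modification could have been given entirely to the other block.
\end{proof}

\subsection{Half of a canonical curve}
Glue $E$ and $Y$ along $n+1$ general points $\Gamma$, and embed the union canonically in $\PP^{n+1}$. Each component spans a hyperplane. Let $K_n=V_{E\cup Y}|_E$, which has determinant $\OO(3\Gamma)$. A section of its dual is a canonical form $\phi(x)$ vanishing doubly at $x\in E$. This forces the residue at a node $p$ to vanish doubly at $x=p$. The \emph{node condition} requires further that $\phi(p)$ vanish on $T_pY$.

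We modify $K_n$ using heads on $Y$. We write $[k,j]$ for the type $(k,3k+j)$, and call $j$ the \emph{excess}.

\begin{lemma}\label{coresplit}
Let $J\subset\Gamma$ consist of $k$ nodes, with $2\leq k\leq n-3$.
\begin{enumerate}
\item A modification of $K_n$ degenerates to a pure bundle $S$ of rank $k$, containing $k$ fats based at $J$, and a modification $Q$ of $K_{n-k}$. The other modifications may be distributed at will, and a fat may be cut.
\item Instead of cutting a fat, we may omit one node condition from $Q$ and add to $S$ a simple based at that node.
\end{enumerate}
Both statements hold if some node conditions outside $J$ have already been omitted.
\end{lemma}

\begin{proof}
Let $y$ be a parameter at a general point of $Y$. Move the nodes of $J$ along $Y$ to $y=t^6\beta_j$, keeping them fixed on $E$. A form with residues $c_j$ has leading term $t^{-6}\sum_Jc_j/(\beta-\beta_j)$ at $y=t^6\beta$. So the node conditions of $J$, and the modifications with heads $y=t^6\beta$, define a pure bundle. The forms with $c_j=0$ for all $j\in J$ give $Q$. To cut a fat, replace the $c_j$ by $t^3c_j$ and place its head at $y=t^2$ or $y=t^4$, as in Lemma \ref{split}. For (2), place the additional node at $y=t^3$. Its condition tends to $\sum_Jc_j=0$.
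\end{proof}

\begin{lemma}\label{core}
The bundle $K_n$ is semistable for $n=3$ and for $n\geq5$.
\end{lemma}

\begin{proof}
It is an extension of $\OO(\Gamma)$ by the bundle $V$ of $E$ in its span. So $K_3$ has a filtration with three factors $\OO(\Gamma)$, and all quotients of $K_4$ have slope greater than $3$.

Let $n\geq5$, and suppose that the maximal destabilizing subbundle has type $[s,j]$. By Lemma \ref{det}, $3s+j=\beta(n+1)$, and instability means that $j>\beta$. Degenerating to $K_{n-2}$ and a block $[2,0]$ gives $j\leq3$. For $n=6$ this contradicts $j\equiv\beta\pmod3$. For other $n$, induction gives $j(n-2)\leq3s$. Hence $j(n-1)\leq(j-1)(n+1)$, which forces $n=5$ and $j=s=3$. The subbundle then tends to the block $K_3$, whose determinant is not symmetric in the six nodes.
\end{proof}

\begin{proposition}\label{machine}
Let $V$, of type $[n,\epsilon]$, be obtained from $K_n$ by general simples and fats, at most one double, and a column of $u$ simples. Assume that $n\geq5$, $\epsilon\leq5n/4$ and $[n,\epsilon]\neq[6,4]$. If $\epsilon>n$, assume that $u\leq3n/5-1$. If $2/3<\epsilon/n<3/4$, assume that at least two simples lie outside the column. Then $V$ is semistable.
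\end{proposition}

\begin{proof}
By Lemma \ref{core} we may assume $\epsilon\geq4$. We use induction on $n$ and Lemma \ref{coresplit}(1). The block $S$ takes the double first, then as much of the column as it can hold, and then other modifications, with two simples kept for last. In the cases below this preserves the hypotheses for $Q$, and $S$ is semistable by Proposition \ref{pure}. We are done if the slopes agree. We are also done if the splitting is thin and both types are primitive, because neither block has a determinant symmetric in the nodes. Apply the first case that fits.

\emph{Case 1: $|\epsilon-n|\leq1$.} Take $Q=K_3$. This splitting is thin, and $S$ is stable if $\epsilon\neq n$. The coefficient of the nodes in the destabilizing determinant is $0$ or $3$, according as the subbundle misses or contains $S$. This coefficient also equals the rank induced in $K_3$. So the subbundle is $0$ or $V$.

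\emph{Case 2: the types $[8,6]$, $[8,10]$, $[9,6]$ and $[4k+2,4]$.} Take $S$ of type $[3,2]$, $[3,4]$, $[4,3]$ and $[k,1]$, respectively. These are thin splittings into primitive types.

\emph{Case 3: the type $[7,5]$.} The splitting $[2,1]+[5,4]$ shows that the destabilizing subbundle has type $[4,3]$ or $[5,4]$, and so has odd degree. There are eight nodes and two simples, so its degree is even by Lemma \ref{det}.

In the remaining cases, let $[k,j]$ be the first summand of the standard splitting. Then $k\geq2$ and $j\geq1$.

\emph{Case 4: $j\geq2$.} Take $S$ of type $[k,j]$. Having removed Cases 1--3, we find that $Q$ has rank at least $5$ and excess at least $3$, and is not of type $[6,4]$.

\emph{Case 5: $j=1$.} Take $S$ of type $(\epsilon-3)[k,1]$. Then $Q=K_{n'}$ with $|n'-3k|\leq1$, and the splitting is thin. Degenerate $S$ further to stable blocks of type $[k,1]$, each containing a fat based at a node. If $n'\neq3k$, the destabilizing subbundle tends to a union of blocks. By symmetry in the nodes it contains all of them or none.
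\end{proof}

\section{Special curves and curves of large genus}\label{sec-special}

From now on $n\geq100$.

\begin{proposition}\label{canonical}
A general canonical curve in $\PP^r$ has stable normal bundle.
\end{proposition}

\begin{proof}
Degenerate to $E\cup Y$. Lemma \ref{core} gives semistability, and gives stability unless $n=3k$. Assume that $n=3k$.

We first show that $K_k$ with two node conditions omitted is stable. It degenerates to pure blocks $[2,0]$ and $[k-6,0]$, the bundle $V$ of an elliptic quintic, of type $[3,1]$, and the line bundle of the three remaining nodes whose conditions are kept. This splitting is thin. The quotient by a destabilizing subbundle induces zero in $[3,1]$, so its determinant does not involve the omitted nodes. Its coefficient on the other nodes is $0$ or $1$, as we see from the line bundle. It is $0$ or $3$, as we see from the block $[2,0]=\OO(2p+p')\oplus\OO(p+2p')$. So the quotient has degree $0$, which is absurd.

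Two applications of Lemma \ref{coresplit}(2) now show that $K_n$ degenerates to a stable block $S$ of type $[k,1]$ and a semistable block of type $[2k,2]$. The latter does not depend on the nodes of $J$.

Suppose that the general normal bundle is not stable. Then $V_{E\cup Y}$ has subbundles of rank $k$ or $2k$ which have its slope on both components. For each rank that occurs, one of them tends to a subbundle containing $S$. Otherwise the product of their determinants on $E$ would be independent of the nodes. If rank $k$ does not occur, then the subbundle of rank $2k$ is unique. Its determinant on $E$ then has coefficient $3$ at every node, which is impossible. So some $F$ of rank $k$ and degree $6k+2$ tends to $S$ on $E$.

In this degeneration $Y$ breaks into a rational normal curve $Y_1$ spanning $\langle J\rangle$, a line $\ell$, and an elliptic curve $Y_0$ meeting $E$ in $2k$ points. We bound the degree of $F$ component by component.
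\begin{itemize}
\item On $E$ it is $3k+1$. On $\ell$ it is at most $3$.
\item On $Y_1$ the bundle is one modification of $\OO(2)^{k-2}\oplus\OO(1)^k\oplus\OO^{k+2}$, because the tangent lines of $E$ along $J$ are independent. So the degree is at most $2k-1$.
\item On $Y_0$, subtracting the mismatches with $E$ amounts to passing to the subsheaf whose fibers at the $2k$ nodes $p$ point into $\langle J,T_pE\rangle$. Apart from the modification toward $\ell$, this lies in a bundle with factors $\OO^{k+1}$ and $V'(-Y_0\cap E)$, where $V'$ is the bundle $V$ of $Y_0$ in its span. So the contribution is at most $1$.
\end{itemize}
The total is at most $5k+4<6k+2$, a contradiction.
\end{proof}

\begin{theorem}\label{special}
If $d<g+r$ or $g\geq2n+5$, then the general BN-curve has stable normal bundle.
\end{theorem}

\begin{proof}
If $d<g+r$, put $m=g-d+r-1$ and $b=\rho+m$. By Proposition \ref{canonical} we may assume $b\geq1$. Split off $m$ rational curves $R$ by Theorem \ref{known}(4), retaining the modifications toward them. Degenerate the remaining curve to $E\cup Y$ with $b$ lines joining $E$ to $Y$. Let each $R$ meet $E$ in $\tau$ points and $Y$ in $n+2-\tau$ points, with $|2\tau-n-2|\leq1$. For odd $n$, let the two values of $\tau$ alternate.

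If $d\geq g+r$, put $m=0$ and $b=g-n-2\geq n+3$. We use the same curve, together with $d-g-r+1$ doubles. By \eqref{period} we may assume that each component carries at most $(n+1)/2$ doubles, with heads on the other component.

By symmetry and Lemma \ref{criterion}, it suffices to show on $E$ that $\frac12$ is interior to $I$ and that no subbundle is critical.

\subsubsection*{Step 1: The curves $R$}
Represent the $n+2$ nodes of $R$ by vectors $v_i$ with $\sum v_i=0$. Then $R$ is parameterized by $\sum v_i/(y-a_i)$, and its tangent at $v_i$ points to $\sum_{j\neq i}v_j/(a_i-a_j)$. Let the $a_i$ collide in pairs. The modifications on $E$ become simples $(p_i,q_i)$, where $p_i\in E$ and $q_i\in Y$ are nodes of $R$.

If $\tau=(n+1)/2$ these simples are general. Otherwise they are subject to one condition, since the nodes lie in a hyperplane. If $\tau=(n+3)/2$ there is one more node $p_0$. Letting it collide more slowly with the first pair makes it point to the intersection $z$ of $\overline{p_1q_1}$ with the span of the other nodes.

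The choices of nodes form an irreducible family, so we may specialize separately on $E$ and on $Y$. Indeed, the hyperplane sections of $E$ and of $Y$ have symmetric monodromy groups, and the two Galois closures have different Albanese varieties. The joint monodromy therefore contains the product of the alternating groups.

\subsubsection*{Step 2: Filling a fiber}
Give a simple or a double \emph{width} $1$, and a fat width $2$. Move modifications of total width $n$, with general heads and at least two simples among them, to a common general base $p$. Their directions are independent. To see this, impose the two simples last. The tangent line of each fat then meets a series on $Y$ of dimension $w\geq3$ and degree at most $w+2$, which is separable. The limit is a twist, modified by a column with one simple for each double or fat used. We call this \emph{filling} the fiber.

All modifications of one $R$ except those at $p_1$ and $p_2$ can be used in filling a fiber. Choose $p$, $p_1$ and the heads generally, and let $p_2$ be a residual point of the resulting hyperplane. The line $\overline{p_1q_1}$ is general, so the direction $z$ is independent of the others. As $q_3$ moves, so does $p_2$. Hence the two remaining simples are general. If $\tau=(n+2)/2$ we may also use $p_1$, and if $\tau=(n+1)/2$ we may use everything. So a pair of curves $R$ reduces to a twist and two general simples.

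We are left with the $b$ ends, $T=2\lfloor m/2\rfloor\leq b$ general simples, and possibly either doubles or one unpaired $R$.

\subsubsection*{Step 3: Integral weights}
If $b<8$ and there is no unpaired $R$, Proposition \ref{machine} applies to every integral weighting. Otherwise, reserve two simples. These are the two left by the unpaired $R$ if there is one, and two ends of weight $0$ if not. Place the doubles, or the other modifications of the unpaired $R$, at $p$. Throughout, $u$ is the width currently at $p$, $T$ is the number of unused simples, and $b'$ is the number of unused and unreserved ends.

To get a low weight, make all ends simple and reserve one more end $h_0$. Fill the fiber at $p$ as often as possible. With doubles it is filled at least once, as $b\geq n+3$. Up to a twist, Proposition \ref{machine} applies with $\epsilon\leq n+5$. So $0\in I$, unless there is an unpaired $R$ and its fiber cannot be filled.

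To get a high weight, fill the fiber as long as $u+T+2b'\geq n+3$. Each time use as many fats as possible, and make at most three ends simple. Each filling uses at least ten fats, except possibly the last, which then uses up the ends. If that is the only filling, then $b\geq17$. After any filling, therefore, more ends have been made fat than simple. At the end the column has at most $n/2$ members. Now make just enough of the unused ends fat to bring the number of fats above $b/2$. This takes at most $b'/2+2$ of them, so Proposition \ref{machine} applies with $\epsilon\leq n+11$. So $I$ contains a number above $\frac12$, again unless there is an unpaired $R$ and its fiber is not filled.

\subsubsection*{Step 4: One fractional weight}
Consider a bundle of excess $16\leq\epsilon\leq n+11$ as in Step 3, with a simple end $h_0$. We also allow an unpaired $R$ for which no fiber has been filled. If $\epsilon\neq n-1$, there is a reduced fraction $j/k$ with
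\[2\leq k\leq n/2+1,\qquad \epsilon<nj/k<\epsilon+2.\]
Split off a stable pure block $S$ of type $[k,j]$, leaving $h_0$ and the reserved simples in $Q$. By Proposition \ref{machine}, $Q$ is semistable both when $h_0$ is a simple and when it is a fat. The two slopes agree when $h_0$ has weight $(nj/k-\epsilon)/2\in(0,1)$. For this weight the bundle is semistable and $Q$ is flexible.

With an unpaired $R$ we must check that $S$ and $Q$ are general. Fill $S$ without cutting, using modifications that do not come from $R$ as far as possible, but including at least $\min(3,j)$ simples of $R$. Then $S$ contains at most $k-1$ simples of $R$. Let $(p_2,q_2)$ be one of them, and keep $(p_1,q_1)$ and three others in $Q$. If $p_0$ exists, move $p_1$ to a node in $J$.

In the limit, $Y$ has a rational tail spanning $\langle J\rangle$ and a main component $Y_0$. Choose the nodes of $R$ other than $q_1$ generally, subject to the above. They are linearly independent. Consider the pencil of hyperplanes through those other than $p_2$. No member contains $E$, because each contains a general point of $Y_0$. The linear forms vanishing on $Y_0$ form a space of dimension $k$, on which the nodes impose at least $k$ conditions. So no member contains $Y_0$ either. Hence we may take $q_1\in Y_0$ to move with $p_2$, and $S$ and $Q$ are each general.

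By the linear independence, $z\neq p_1$. So $z$ and $q_1$ have the same image under projection from $J$. In $Q$ the modifications at $p_0$ and $p_1$ thus have the same head, and they specialize to a double.

We can now treat the cases left over in Step 3. For $b\geq2$, apply the construction with no fats, or with $\lceil b/2\rceil$ fats. If $\epsilon=n-1$ add one more fat; in that case $b\geq14$. This gives a mean weight below or above $\frac12$, respectively. If $b=1$, then $\frac12+\frac4n<\frac\epsilon n<\frac35$. In this range, consecutive Farey fractions of order $\lfloor n/2\rfloor$ are less than $1/n$ apart. So the weight of $h_0$ can be chosen on either side of $\frac12$. In all cases $\frac12$ is interior to $I$.

\subsubsection*{Step 5: Stability}
Let $F$ be critical, and consider the bundle used for the low weight. If its excess is $n-1$, then the rank and degree of $V_0$ are coprime, which is impossible. Otherwise, if $\epsilon\geq16$, Step 4 gives an uneven weighting. By Lemma \ref{criterion}, $F$ has half the rank in $V$ and in $Q$. So it has half the rank in $S$, which contradicts the stability of $S$.

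If $\epsilon\leq15$, choose an integer $n'$ with $3n/(\epsilon+2)<n'<3n/\epsilon$. Take $Q=K_{n'}$, and put all the other modifications in $S$. The slopes agree for a fractional weight on $h_0$, and now $S$ is flexible. So $F$ induces in $K_{n'}$ a subbundle of half the rank and half the degree. But $n'$ and $3n'+3$ are not both even.
\end{proof}

\section{Nonspecial curves and the proof of Theorem \ref{main}}\label{sec-nonspecial}

Let $d=g+r+a$. By \eqref{period} and Theorem \ref{special} we may assume
\[0\leq a\leq n-1,\qquad 2\leq g\leq2n+4,\]
apart from two cases treated at the end. Unless stated otherwise, degrees of bundles in this section are \emph{normalized} by subtracting twice the rank. Thus $V_C$ has degree $e=4g+2a$ and slope $\sigma=e/n$. We write $A(k,j)$ for the semistable bundle $V$ of a general elliptic curve, of rank $k$ and even degree $j\geq4$.

\subsection{Elliptic tails}

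\begin{proposition}\label{tails}
The bundle $V_C$ is semistable if $\sigma\leq1$, and stable if $\sigma<1$.
\end{proposition}

\begin{proof}
Degenerate $C$ to $\PP^1$ with general elliptic tails $E_1,\dots,E_g$, attached at points $p_i$. Put $a_1=a$, $a_i=0$ for $i>1$, and
\[e_i=4+2a_i,\qquad m_i=\lceil e_i/\sigma\rceil,\qquad x_i=e_i/\sigma-m_i+1\in(0,1],\qquad\kappa=\sum x_i\in\ZZ.\]
Let $M$ be a general line bundle of degree $\kappa-1$ on $\PP^1$ and degree $m_i+a_i$ on $E_i$. Its total degree is $d-2$. The curve is of compact type. So we can let $\OO_C(1)(-2x)$ specialize to $M$ for $x\in\PP^1$, and to $M\otimes\OO_{E_i}(2p_i-2x)$ for $x\in E_i$. We cut out the linear series by $a$ general linear conditions supported at general points of $E_1$.

Taking sections and dualizing gives a limit of the normalized $V_C$, of the following form. On $E_i$ it is an extension of a trivial bundle by $V_i=A(m_i,e_i)$. Evaluation at $p_i$ gives a trivial line subbundle $\lambda_i\subset V_i$, with quotient $A(m_i-1,e_i)$. On $\PP^1$ it is a trivial bundle $W\otimes\OO$, and $W$ contains the fibers $U_i=V_i|_{p_i}$. The lines $\lambda_i$ span a subspace $\Lambda$ of dimension $\kappa$, any $\kappa$ of them are independent, and $W/\Lambda=\bigoplus U_i/\lambda_i$.

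Write $[\,\cdot\,]$ for the truth value of a statement. For $U\subset W$ put
\[\psi_i(U)=\sigma\dim(U\cap U_i)-\sigma(1-x_i)[\lambda_i\subset U].\]
Every subbundle $G\subset V_i$ satisfies $\deg G\leq\psi_i(G_{p_i})$. If $\lambda_i\not\subset G_{p_i}$, this follows from $\mu(V_i)\leq\sigma$. If $G$ contains the subbundle $\lambda_i$, it follows from $\mu(V_i/\lambda_i)>\sigma$, with equality only for $G=V_i$. In the remaining case, apply this to the saturation of $G+\lambda_i$, which has degree greater than $\deg G$. Then the inequality is strict for $\sigma<1$.

Let $F\subset V_C$ have limits $F_0$ on $\PP^1$ and $F_i$ on $E_i$, and put $G_i=F_i\cap V_i$. A unit of mismatch changes $\psi_i$ by at most $\sigma\leq1$. Hence $\deg F\leq\deg F_0+\sum\psi_i(F_0|_{p_i})$. Let $F'$ and $F''$ be the subbundles induced by $F_0$ in $\Lambda\otimes\OO$ and in $(W/\Lambda)\otimes\OO$. Then
\[\deg F\leq\Big(\deg F'+\sigma\sum x_i[\lambda_i\subset F'_{p_i}]\Big)+\Big(\deg F''+\sigma\sum\dim\big(F''_{p_i}\cap U_i/\lambda_i\big)\Big).\]
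The vector $(x_i)$ is a convex combination of indicator vectors of $\kappa$-element sets. So each bracket is a degree in a convex combination of bundles $\OO^k$ and $\OO(1)^k$, of slope $\sigma$. This proves semistability.

Suppose that equality holds. Then each $G_i$ is zero or has the slope of $V_i$, and some $G_i$ is nonzero. Moreover $\det F$ specializes to $\det G_i$ in $\Pic E_i/\ZZ p_i$. Since $p_i$ is very general, this class tells whether $G_i=0$ and whether $G_i=V_i$.

Let $\sigma<1$. Then there is no mismatch, $F_0$ is constant, and $\sum x_i[\lambda_i\subset F']=\dim F'$. Suppose that $G_i\neq0$. If $x_i<1$, then $\lambda_i\subset F'$. This forces $F'=\Lambda$, so $G_j=V_j$ for every $j\neq i$. If $x_i=1$, twist the same family so that $m_i$ increases by one, $\kappa$ decreases by one, and $x_i=0$. The inequalities remain valid, and the determinants show that $G_i$ is still nonzero. We reach the same conclusion. Exchanging $i$ and $j$ gives $G_i=V_i$ as well, so $F=V_C$.
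\end{proof}

In the rest of this section we degenerate $C$ to $X=E$ with $b=g-1$ secant lines. The only exception is Case 1 of Proposition \ref{high}, where $X=\PP^1$ and $b=g$.

\subsection{Clusters}
Use Theorem \ref{known}(5) to turn at most $a$ units of the degree of $X$ into doubles. Divide these doubles and the ends into \emph{clusters}, and give each cluster a rank $k_i$. Regard any ends left out as one more cluster. Assume that the graph whose vertices are the clusters, and whose edges are the lines, has no loops or multiple edges.

Move the heads of the $i$th cluster to $z_i+t^2\beta$, where $z_i\in X$ is general. For $j<k_i$, scale the $j$th Taylor coefficient at $z_i$ by $t^{2(k_i-j)-1}$. Modifications whose bases collide belong to different blocks, so the limit is flat. By \eqref{pointing}, $V_\alpha$ degenerates to one pure block for each cluster and to the bundle $V$ of the projection of $X$. We call the last block \emph{principal}.

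By Lemma \ref{small} and convexity, a cluster with $v$ ends can be given a semistable weighting of any slope in the following range. It is flexible in the interior of that range. Over $\PP^1$ we need $v$ even.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Cluster & Slopes\\
\hline
rank $2$, $v\geq2$, with $t$ doubles; put $y=v+t$ & $[y-v/2,\ y+v/2]$\\
rank $3$, $v=2$ & $2$\\
rank $3$, $v=3$ & $[1,3]$\\
rank $3$, $v=4$ or $6$ & $[2,4]$\\
rank $3$, $v\geq4$ & $[\max(3,v/2),\ v]$\\
\hline
\end{tabular}
\end{center}
In rank $2$ only the total weight matters. There, for a subbundle of the same slope and an end $h$ of fractional weight, $c_h$ is the rank induced in the cluster. If $v$ is odd, this rank is $0$ or $2$.

The graphs we need are cycles, possibly with one chord or one pendant edge, or else they have many vertices of small valence. They exist by the Erd\H{o}s--Gallai theorem, and we take them connected.

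\subsection{Few lines}\label{sec-systems}
For $b\leq4$ there are too few lines for clusters, and we use projection instead. A \emph{system} is a bundle
\[U=\Big(V_{E'}\oplus\bigoplus\OO(D_j)\Big)\Big/\OO^m.\]
Here $E'$ is an elliptic normal curve, and the summand $V_{E'}$, called the \emph{core}, may be absent. The subbundle $\OO^m$ is spanned by general combinations of ambient vectors of $E'$ and the canonical sections $1_{D_j}$. Each \emph{row} $D_j$ is of one of three kinds. It is \emph{plain} if it is $2u$ with $u$ general, \emph{odd} if it is $2q+p$ for an end $(p,q)$, and \emph{heavy} if it is $2q+2p$. The odd rows are distinct.

The curve $E$ is a general projection of an elliptic normal curve. So by \eqref{pointing}, a bundle $V_\alpha$ with $f$ fat ends and all other ends simple degenerates to a system with a core, $2b$ odd rows and $f$ heavy rows. In the same way a core can shed plain rows. Dividing the rows and the $m$ sections into two groups degenerates a system to two systems.

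\begin{lemma}\label{system}
Let $U$ be a system of type $(k,j)$ with $j\geq k$ and with $i$ odd rows. Let $\delta$ be the distance from $j$ to $2k\ZZ$. Assume that $i\leq\delta$, and that $k\geq4i+1$ if there is a core. If there are heavy rows, assume that $2\leq j/k\leq7/3$ and that they are matched with distinct odd rows. In characteristic $2$, assume that matched rows come from different lines. Then $U$ is semistable.
\end{lemma}

\begin{proof}
We keep plain rows inside the core until they are needed elsewhere. Let $i=0$. With a core, Theorem \ref{known}(1) applies. Without one, there are $N\geq k$ plain rows, and we use induction on the standard splitting of $(k,N)$. A destabilizing subbundle of rank $s$ has unnormalized degree $\beta N$, with $0<N(\beta k-2s)\leq2$. This leaves only $N\leq2$, which is trivial.

Let $i\geq1$, and use induction on the standard splitting, under which $\delta$ is additive. Give the first block as many odd rows as its $\delta$ and parity allow. Let the heavy rows follow their matches. If $i\geq2$, put the core in the second block. That block has rank at least $4i_2+1$, because either $i_2\leq1$, or $\delta_2/\delta\geq i_2/i$ and $k_2\delta\geq k\delta_2-1$. If $i=1$, put the core in the block of even degree.

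In a destabilizing determinant, the core and all plain rows have the same coefficient. So Lemma \ref{det} finishes the proof whenever both blocks are admissible and each contains a plain row or the core. Three situations remain.

\emph{A core, with $i=1$ and $j=2k\pm1$.} Use the thin splitting into $A(k-3,2k-6)$ and a system of type $(3,6\pm1)$. The common coefficient is $0$ or $2$, according as the subbundle misses or contains the second block. By translation it then also misses or contains the first block.

\emph{One block is a single odd row $D$.} Then $j=k+1$, and an unstable $U$ has the quotient $\OO(D)$. For $i\geq2$, another choice of $D$ gives a contradiction. For $i=1$, let $\widetilde U$ be the sum of the other summands. The image of $\Hom(\widetilde U,\OO(D))\to H^0(\OO(D))^m$ must contain $\langle1_D\rangle^m$. This holds for all divisors $2q+p$ in the class of $D$. They span $H^0(\OO(D))$, because the tangents to a smooth plane cubic are not concurrent. But the source has dimension $3m-1$.

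\emph{Type $(3,7)$, with a heavy row $H$ and an odd row $D$.} Suppose that they come from different lines. Split off a block $(1,2)$ made of two plain rows. If the remaining system, with rows $H$, $D$ and $2u$, were unstable, it would have the quotient $\OO(H)$. Then some member of the pencil spanned by $1_H$ and the section vanishing on $D$ would vanish doubly at $u$. This is impossible, because the pencil is separable and $u$ is general.

Suppose that they come from the same line. Splitting off $H$ shows that an unstable $U$ has the quotient $\OO(H)$. The three plain rows then give sections of $\OO(H)$, vanishing doubly at three general points, which are nonzero and proportional modulo $1_H$. So $1_H$ lies in an inseparable pencil of degree at most $4$ on $E$. This forces characteristic $2$.
\end{proof}

The system of type $(2,4)$ with two odd rows and one plain row is also semistable, by the proof of Lemma \ref{small}(1). We call it a \emph{pair}. If its two simples are given a weight $w\in[0,1]$, it is semistable of slope $1+w$.

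\subsection{Slopes between 1 and 2}
Assume that $1\leq\sigma<2$. Projection from the $2b$ heads onto a curve $\overline E$ gives
\[0\to B\to V_0\to\bV\to0,\qquad B=\bigoplus_{(p,q)}\OO(2q+p),\qquad\bV=A(k,2a+4),\qquad k=n-2b.\]
Put $\sigma_0=\mu(\bV)<\sigma$. A subbundle $F$ induces a subbundle of rank $t$ in $B$, and a subbundle $\bF\subset\bV$. For an end $h=(p,q)$, let $\gamma_h\in\{0,1\}$ be the dimension of the intersection of $\bF_p$ with the direction of $q$. Let $\gamma'_h\in\{0,1,2\}$ be the dimension of its intersection with the directions of $T_q\overline E$.

\begin{lemma}\label{three}
If $F$ is the limit of $F_C\subset V_C$, then $\deg F_C-\deg\bF$ is at most each of
\[\text{\rm(i)}\ \ \tfrac32t+\tfrac12\sum\gamma_h,\qquad\text{\rm(ii)}\ \ t+\sum\gamma_h,\qquad\text{\rm(iii)}\ \ t+\tfrac12\sum\gamma'_h.\]
\end{lemma}

\begin{proof}
Filtering $V_{1/2}$ by $B$ gives (i). The sections of $P(-1)$ in the proof of Lemma \ref{line} inject into $\bV_p\oplus\bV_q$, with image the directions of $q$ and $p$. This gives (ii). Here and below, any failure of the image of $F$ to be saturated is paid for by its degree.

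For (iii), use instead the space $G_\ell=H^0(V|_\ell)\subset V_p\oplus V_q$. It has dimension $n+2$, and is spanned by $P_p\oplus P_q$ and the ambient vectors. The argument of Lemma \ref{line} gives
\[\deg F_C\leq\deg_0F+\sum_\ell\big(\dim G_\ell\cap(F_p\oplus F_q)-\rk F\big).\]
The right side can only increase when we pass to $\bV$ and the summands of $B$, with the spaces induced by $G_\ell$. On $\bV$ the induced space consists of the ambient vectors of $\overline E$, so it has dimension $k+2$. On each of the $2b$ summands it is nonzero, and therefore of dimension $1$. So $B$ contributes $t$. The ambient vectors vanishing in $\bV_q$ are those of $T_q\overline E$. So on $\bV$ the line contributes at most $\gamma'_{(p,q)}$, and likewise at most $\gamma'_{(q,p)}$.
\end{proof}

For $0\leq w'\leq w\leq1$, let $\bV_{w,w'}$ be the weighted bundle in which $\bF$ has degree
\[\deg\bF+\sum\big((w-w')\gamma_h+w'\gamma'_h\big).\]

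\begin{lemma}\label{path}
\begin{enumerate}
\item Let $b\geq5$ and $w>0$. Suppose that $\bV_{w,w'}$ has slope $\tau\in[1,2)$ with $\tau\leq1+w$. If $w'=0$ and $w<\tau/2$, then it is stable. If $w'<w=\tau/2$, then it is semistable. In this case a subbundle of the same slope has all $\gamma_h$ equal, and it is $\bV$ if all $\gamma'_h=2$.
\item If $b\leq4$ and $n<e\leq2n-4b$, then $\bV_{w,0}$ is stable for $0<w<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Specialize the lines to an inscribed polygon with vertices $z_1,\dots,z_b$. Project from the first $j$ terms of the list $z_1,\dots,z_b,z_1,\dots,z_b$. The quotient has slope $\tau_j=(2a+4)/(k-j)$. Each of the $j$ pointing bundles receives two modifications, and we give each of these the weight $\tau_j/2$. All other weights are $0$. When $\tau_j\leq2$ this is a semistable weighting. Its average under monodromy is
\[(w,w')_j=\frac{\tau_j}{2b}\big(\min(j,b),\ \max(j-b,0)\big).\]
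Choose $j$ with $\tau_j\leq\tau<\tau_{j+1}$. Then $j<2b$ and $\tau_{j+1}\leq2$, and $(w,w')$ is a convex combination of $(w,w')_j$ and $(w,w')_{j+1}$. This proves semistability.

Let $\bF$ have the same slope. The weighting numbered $\max(j,1)$ occurs with positive coefficient. It has slope less than $2$ and uses some vertex exactly once. Shifting weight between the two ends at that vertex shows that all $\gamma_h$ are equal. If they are $0$ and $w'=0$, then $\mu(\bF)\leq\sigma_0<\tau$, so $\bF=0$. If they are $1$, and either $j<b$ or all $\gamma'_h=2$, then a nonzero $\bV/\bF$ would have slope at least $\tau_{j+1}>\tau$.

(2) By Lemma \ref{system}, $\bV$ remains semistable after simples at any $2b-1$ or $2b$ of the ends. The bundle $\bV_{w,0}$ is a combination of all of these and $\bV$, with positive coefficients. A subbundle of the same slope thus has $\gamma_h=\rk\bF/k$, so it is $0$ or $\bV$.
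\end{proof}

\begin{proposition}\label{middle}
Suppose that $1\leq\sigma<2$, and that $b\geq5$ or $e\leq2n-4b$. Then $V_C$ is stable.
\end{proposition}

\begin{proof}
\emph{Case 1: $1<\sigma<3/2$.} Put $w'=\max(0,2-3\sigma/2)$ if $b\geq5$, and $w'=0$ if $b\leq4$. Put $w=2-\sigma-w'$. Combine (i), (ii) and (iii) with coefficients $2\sigma-2$, $3-2\sigma-2w'$ and $2w'$. This bounds $\deg F_C$ by $\sigma t$ plus the degree of $\bF$ in $\bV_{w,w'}$. That bundle has slope $\sigma$, so Lemma \ref{path} gives semistability.

In case of equality, (i) and (ii) are equalities and all $\gamma_h$ agree. If they are $0$, then (ii) gives $\mu(F_C)<\sigma$. If they are $1$, comparing the three bounds gives $t=2b$ and all $\gamma'_h=2$. Then $F_C=V_C$.

\emph{Case 2: $\sigma=1$.} Let $F_C$ be a proper subbundle of slope $1$. Projecting again from the heads filters $\bV_{1,0}$ by semistable bundles of slope $1$. So (ii) is an equality.

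Suppose that all $\gamma_h=1$. As in Case 1, $V/F$ is then a quotient of $\bV_{1,1}$ of slope $1$. Projecting once more from one head shows that the determinant of any such quotient is a combination of the heads. On the other hand, $\bV_{1,1}$ degenerates to blocks of slope $2$ and a principal block of slope $1$. For this we use the polygon if $b\geq5$, and $2b$ pairs if $b\leq4$. This contradicts Lemma \ref{trace}.

So some $\gamma_h=0$. Projecting from the other heads leaves a quotient of slope less than $1$. Hence $\det F$ is a combination of the heads.

Now take $C$ to be the geometric generic curve, whose Jacobian has endomorphism ring $\ZZ$ \cite{koizumi}. As in Lemma \ref{trace}, a power of the product of the determinants of all such $F_C$ has the form $\beta L+\text{constant}$. What we have just proved gives $\beta=0$. The equality case in the proof of Proposition \ref{tails} gives $\beta>0$. So there is no such $F_C$.

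\emph{Case 3: $3/2\leq\sigma<2$.} For constant $\alpha$, the bundle $V_\alpha$ is filtered by $B$, now of slope $1+\alpha$, and by $\bV_{\alpha,0}$. The difference of the slopes is
\[\varphi(\alpha)=\frac{2a+4+2b\alpha}{k}-1-\alpha.\]
We have $\varphi(\frac12)\geq0$, with equality exactly when $\sigma=3/2$. There are three sources of points of $I$.
\begin{enumerate}
\item[(a)] A root of $\varphi$ in $(0,1)$ lies in $I$, and there $\bV_{\alpha,0}$ is stable by Lemma \ref{path}.
\item[(b)] If $\varphi(0)\geq0$, then $I$ contains a number below $\frac12$. For $b\geq5$, use a cycle of rank $2$ clusters of slope $\sigma_0$. For $b\leq4$, the bundle $V_0$ is semistable by Lemma \ref{system}.
\item[(c)] If $\varphi(1)\geq0$, then $b\geq5$ and $j=k-a-2$ lies in $[1,b]$. A cycle with $j$ clusters of rank $3$ and $b-j$ of rank $2$ has all blocks of slope $2$. Its mean weight exceeds $\frac12$, and it can be taken uneven if $j<b$.
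\end{enumerate}
So $\frac12\in I$, and $\frac12$ is interior unless $\sigma=3/2$ and $k\neq2b$. Let $F$ be the limit of a proper subbundle of slope $\sigma$.

Suppose that $\varphi$ has a root in $(0,1)$. Then $\bF$ is $0$ or $\bV$, and (ii) excludes $0$. The mean of the $c_h$ therefore exceeds $2\rk F/n$ by $(n-\rk F)(\frac2n-\frac1{2b})$. This has the sign of $2b-k$. If $k\neq2b$, then $F$ is not critical, so $\sigma=3/2$. In that case $F$ destabilizes the weighting (b) if $k>2b$, and the weighting (c) if $k<2b$.

So we may assume that $\varphi(0),\varphi(1)\geq0$, and then $F$ is critical. If $\varphi(0)>0$, take a cycle with a chord, give rank $3$ to the two trivalent clusters, and use the slope $\sigma_0\in(1,2)$. This contradicts Lemma \ref{criterion}(4).

Finally let $\varphi(0)=0$. We claim that $\bF=\bV$. This was shown above if $k=2b$. Otherwise (c) is uneven, so $c_\ell=1$ for every line. By the proof of (ii), each line then has an end with $\gamma_h=1$. The weighting numbered $1$ in the proof of Lemma \ref{path} forces $\rk\bF=k$. So $\det(V/F)$ is a combination of the heads. In the degeneration (b), however, $F$ has rank at least $\frac12\sum c_h=2b\rk F/n$ in the clusters. So $V/F$ is nonzero in the principal block. This contradicts Lemma \ref{trace}.
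\end{proof}

\subsection{Slopes at least 2}

\begin{proposition}\label{high}
If $\sigma\geq2$ and $g\geq6$, then $V_C$ is stable.
\end{proposition}

\begin{proof}
In the first two cases we find blocks whose ranges all contain $\sigma$ in their interiors, with at least one block of rank $3$. Then $\frac12$ is interior to $I$, and Lemma \ref{criterion} gives stability.

\emph{Case 1: $2g>n$, and either $\sigma<3$, or $\sigma=3$ and $a\leq1$.} Take $X=\PP^1$. If $\sigma<3$, take one or two clusters of rank $3$ with $v=4$, according to the parity of $n$. Fill the remaining rank with clusters of rank $2$ having $(v,t)=(2,0)$, $(4,0)$ or $(2,1)$. There are enough lines because $2g>n$, and there is enough room because $e<3n$.

If $\sigma=3$, take $a$ clusters of rank $2$ with $(v,t)=(2,1)$. There remain rank $4\nu$ and $6\nu$ ends, for some $\nu$. Use one cluster of rank $3$ with $v=6$ if $\nu$ is odd. Use clusters with $v=4$ for the rest, $\nu$ of them of rank $3$.

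\emph{Case 2: $\sigma>3$ and $a\leq40$.} Here $\sigma<9$. Take the principal block $A(2,4)$, which is a twist of a trivial bundle. Ends with general heads modify it in general directions, and a fat is a simple together with a twist. So it behaves like a cluster of rank $2$ with $t=2$. Take one or two clusters of rank $3$, and let the others have rank $2$.

Let $y$ be $\sigma$ rounded up or down in rank $2$, and let $v$ be $3\sigma/2$ rounded up or down in rank $3$. We can do this with total $e/2$, rounding up in the principal block. Put the doubles in distinct clusters of rank $2$. By the table, each range contains $\sigma$ in its interior.

\emph{Case 3: all remaining cases.} Now $2g\leq n$, or $\sigma=3$ and $a\geq2$, or $\sigma>3$ and $a>40$. Take $c=\min(b,\lfloor n/2\rfloor-1)$ clusters of rank $2$, with $v$ and $y$ each as equal as possible. The principal block is $A(k,e-2\sum y)$ with $k=n-2c$. A cluster can take any slope within $1$ of $y$. In what follows there are always enough doubles, since either $c=b$ and $y\geq2$, or $k\leq3$ and $\sigma<11$.

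Suppose that $\sigma\notin\ZZ$. Let $m$ be either adjacent integer, and put $\delta=|e-mn|$ and $\delta'=\max(\delta-2c,\ \delta\bmod2)$. We can choose the $y\in\{\lfloor\sigma\rfloor,\lceil\sigma\rceil\}$ so that the principal slope is at distance $\delta'/k$ from $m$, on the side of $\sigma$. This gives a point of $I$. Its slope is strictly closer to $m$ than $\sigma$ is, unless $\delta$ is odd and $\delta\leq n/k$.

In that event $n$ and $m$ are odd, $\sigma\geq8/3$ and $b\geq15$. Take instead one cluster of rank $1$, with one end of weight $0$ and $(m-1)/2$ doubles. Take $\min(b-1,(n-3)/2)$ clusters of rank $2$, with $|y-m|\leq1$ and $\sum(y-m)=(e-mn-1)/2$. Then every block can be given slope $m$. So $\frac12$ is interior to $I$ whenever $\sigma\notin\ZZ$.

Suppose that $\sigma\in\ZZ$. Taking all $y=\sigma$ and all weights $\frac12$ proves semistability. A subbundle of slope $\sigma$ has all $c_h$ equal, because the graph is connected. If $c_h=0$, then $V_0$ has a subbundle of slope $\sigma$. If $c_h=2$, then $V_1$ has a quotient of slope $\sigma$. In our degeneration any such subbundle or quotient lies in the principal block. Lemma \ref{trace} excludes both, by the following second degenerations, in which they avoid the principal block.
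\begin{itemize}
\item For $\sigma\geq3$, move one double from the principal block to a cluster in the case of $V_0$, and in the opposite direction in the case of $V_1$.
\item For $\sigma=2$, use $b-1$ clusters in the case of $V_0$, and give one cluster rank $3$ in the case of $V_1$.
\end{itemize}

For all $\sigma$ it now suffices to find an uneven semistable weighting that is incompatible with $c_h=1$. If $\sigma\in\ZZ$, it must have slope $\sigma$. If $\sigma\leq5/2$, take a cycle with a chord and give rank $3$ to the trivalent clusters. Put one double in each of $\min(b-3,e/2-n)$ other clusters. The principal slope lies in $[2,3)$, so Lemma \ref{criterion}(4) applies. If $\sigma>5/2$, repeat the construction for $m=\lfloor\sigma\rfloor$ with $c=\min(b-1,\lfloor n/2\rfloor-1)$, choosing two clusters to have $v=3$. These are stable and have fractional weights, so $c_h\neq1$ at their ends.
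\end{proof}

\subsection{Small genus}

\begin{proposition}\label{low}
Let $b\leq4$ and $e>2n-4b$. Then $V_C$ is stable, except possibly when the characteristic is $2$, $g=2$ and $e\geq2n$. If $e=2n$, then $V_C$ is always semistable.
\end{proposition}

\begin{proof}
Put $j=e-2n$. This is even, and $-4b<j\leq4b+2$. With $f$ fat ends the degree is $2n+x$, where $x=j+2(f-b)$. The bundle is semistable in each of the following cases.
\begin{itemize}
\item $x=0$. It degenerates to heavy rows, pairs and a core, all of slope $2$.
\item $f=0$ and $x\leq-2b$, by Lemma \ref{system}.
\item $2b\leq x\leq n/3$, by Lemma \ref{system}, unless $b=1$ and the characteristic is $2$.
\end{itemize}
These statements hold in every rank $n\geq33$. The first gives the last assertion of the proposition.

For a mean weight below $\frac12$, take $f=0$ if $j\leq0$, take $f=b-j/2$ if $0<j\leq2b$, and take $f=b-1$ if $j>2b$. For a mean weight above $\frac12$, take $f=2b$ if $j\geq0$, and $f=b-j/2$ if $-2b\leq j<0$. If $j<-2b$, the function $\varphi$ in the proof of Proposition \ref{middle} has a root $\alpha\in(\frac12,1)$. Then $\bV_{\alpha,0}$ degenerates to $b$ pairs and a core, all of slope $1+\alpha$. So $\frac12$ is interior to $I$.

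Put $j'=\min(j,4b)$. Split off a system of plain rows, of rank $k=n-33$ and degree $2k+j'$. The other block has rank $33$ and contains all the ends. It has an uneven semistable weighting of slope $2$, and we may combine this with the weightings $f=0$ and $f=2b$. When $j<0$ we use only $f=0$. Since $|j'|/k<2b/33$, the block is flexible at the slope $2+j'/k$. By Lemma \ref{criterion}(4) there is no critical subbundle.
\end{proof}

\begin{proposition}\label{bridge}
If $g=2$ and $a\in\{n-2,n-1\}$, then $V_C$ is stable in every characteristic.
\end{proposition}

\begin{proof}
We need a variant of \cite[Proposition 4.5]{cs}. Let $U$ be semistable on $E$, of rank $n$, with $\gcd(n,\deg U)\leq6$. Then a general elementary modification of $U$ at any point, positive or negative, is semistable. By duality we may take it positive. If it were unstable, its direction would be killed by a surjection to a stable bundle $Q$ with $0\leq\chi(U,Q)<\rk Q$. If $\chi>0$, such surjections depend on $\chi$ parameters. If $\chi=0$, they depend on at most $5$ parameters, and $\rk Q\geq n/6$. In both cases their kernels do not fill the fiber.

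Degenerate $C$ to $E\cup R$, where $R$ is a rational normal curve of degree $n-1$ meeting $E$ at $p$ and $q$. Then $V_E$ has degree $4$ or $6$. The span $\Lambda$ of $R$ has codimension $2$. Before normalizing, $V|_R=P\oplus\OO(1)^2$ with $P=\OO(2)^{n-2}$. As in Lemma \ref{line}, the curve $R$ contributes at most
\[s+\min(\dim F_p\cap P_p,\ \dim F_q\cap P_q)\]
to the degree of a subbundle of rank $s$.

Modify $V|_E$ toward $P_p$. The result $V'$ is $V_E$ modified at $p$ toward the hyperplane $H=\langle\Lambda,T_pE\rangle$, and at $q$ toward $T_qR$. Choose first a general tangent hyperplane $H$ at $p$, then $q\in H\cap E$, and then a general line $T_qR\subset H$. This shows that $V'$ is semistable, and hence so is $V_C$.

Suppose that equality holds for a proper subbundle $F$. Then $F$ has the slope of $V'$, so $s\geq n/6$, and such subbundles of $V'$ depend on at most $9$ parameters. The bundle $V|_E$ is also semistable, which gives $\dim F_p\cap P_p\geq s-1$. Hence $\dim F_q\cap P_q\geq s-1$. The bundle before the modification at $q$ is semistable too, so $F$ gains from that modification. Therefore the fiber of $F$ in $V_E|_q$ points into $\langle\Lambda,T_qE\rangle$. But with $V'$ fixed, $\Lambda$ can be any hyperplane of $H$ containing $p$ and $T_qR$. Each $F$ imposes at least $s-2>9$ conditions on it, so a general $\Lambda$ admits none.
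\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{special} covers $d<g+r$ and $g\geq2n+5$. For the other curves with $a\leq n-1$, Propositions \ref{tails}, \ref{middle}, \ref{high}, \ref{low} and \ref{bridge} give stability, except when the characteristic is $2$, $g=2$ and $a\in\{n-4,n-3\}$. These are the degrees $2r-3$ and $2r-2$. They are described by Propositions \ref{counter} and \ref{low}.

Larger values of $a$ follow from \eqref{period}, once we know stability for $g=2$ and $a\in\{2n-4,2n-3\}$. In these two cases $d\geq3r-4$. By \cite[Propositions 4.6 and 4.8]{cs}, a general curve of genus $2$ and degree $d\geq(5r-3)/2$ has stable normal bundle.
\end{proof}

\end{document}
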